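\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title[Non-$K(\pi,1)$ Severi varieties]{Severi varieties of degree at
least seven are not $K(\pi,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

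\begin{abstract}
Let $V_{d,g}$ be the Severi variety of irreducible nodal plane curves of
degree $d$ and geometric genus $g<\binom{d-1}{2}$. By smoothing some of the
nodes in a family of line arrangements, we map the product of a $2$-sphere
and a torus to $V_{d,g}$. From this cycle we deduce that, for every
$d\geq 7$ and every such $g$, some higher homotopy group of $V_{d,g}$ is not
finitely generated. In particular, the moduli orbifold
$[V_{d,g}/\PGL_3]$ is not $K(\pi,1)$. The cycle is detected by its twisted
intersection number with a locus of real curves, which is non-zero for a
reason of parity.
\end{abstract}

\subjclass[2020]{Primary 14H10, Secondary 14H50, 14N20, 55P20}

\keywords{Severi varieties, homotopy groups, $K(\pi,1)$ space,
line arrangements, real structures}


\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A moduli orbifold is called $K(\pi,1)$ if its universal covering is a
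contractible manifold. The moduli spaces of smooth curves have this
property. So do the Hurwitz spaces of simply branched coverings of the line,
because they are finite coverings of configuration spaces \cite{fad-neu}.
If the line is replaced by the plane, the role of the Hurwitz space is taken
by the Severi variety $V_{d,g}$ of irreducible nodal curves of degree $d$ and
geometric genus $g$. It is smooth, and Harris \cite{har} proved that it is
connected. Its divisors were studied by Diaz and Harris \cite{dia-har}.
For the related problem of the fundamental group of the space of smooth plane
curves, see \cite{dol-lib, lon}.

To our knowledge, it has not been decided whether the orbifolds
$[V_{d,g}/\PGL_3]$ are $K(\pi,1)$, like the Hurwitz spaces. Negative answers
were recently found for some other parameter spaces. Chen, Huang, Qiu and Yu
\cite{chqy} treated strata of differentials in genus one. Saito and Yamagata
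\cite{sai-yam} treated Manin--Schechtman arrangements, whose complements
parametrize generic translates of given hyperplanes.

The usual test, which goes back to Falk and Randell \cite{fal-ran} in the case
of arrangements, is to find a free abelian subgroup of the fundamental group
whose rank exceeds the complex dimension. M\"ucksch \cite{muc} showed that
such a subgroup can be imported from a restriction of the arrangement. The
test depends on the fact that a smooth affine variety has the homotopy type
of a complex of half its real dimension. A Severi variety is only given as a
locally closed subset of a projective space, and this bound is not at our
disposal.

In this paper we use complex conjugation in its place. We prove that
\emph{for all $d\geq 7$ and $0\leq g<\binom{d-1}{2}$ there is a $k$, with
$2\leq k\leq 3d+g-9$, such that $\pi_k(V_{d,g})$ is not finitely generated},
and that $[V_{d,g}/\PGL_3]$ is therefore not $K(\pi,1)$
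(Theorem~\ref{thm:homotopy}). We do not determine $k$, and we do not treat the
degrees $d\leq 6$. The plan is the following.

In \S\ref{sec:lines}, we build a family of arrangements of $d$ lines in general
position. It is compatible with complex conjugation, and the fundamental group
of its base is free abelian of rank $2d-7$, which is one more than the number
of moduli. The starting point is Hattori's model \cite{hat} for the
complement of four generic lines.

In \S\ref{sec:cycles}, we smooth $d-1+g$ nodes of these arrangements. This
produces cycles of middle dimension in a covering of the moduli orbifold, each
a product of a $2$-sphere and a torus. The main result says that they are
linearly independent.

In \S\ref{sec:proof}, we give the proof. We use Yoshinaga's technique
\cite{yos} of detecting a sphere by its twisted intersection number with a
Borel--Moore cycle made from a real chamber. Here the chamber is replaced by a
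locus of real curves. We do not locate the points of intersection. A parity
argument, the one in Borsuk's theorem on odd maps, shows that they cannot all
cancel.

In \S\ref{sec:cor}, we draw the consequences for homotopy groups and discuss
some examples.

\section{Real families of line arrangements}
\label{sec:lines}

\subsection{A union of three tori}
\label{sec:tori}

Let $T=\{\zeta\in\C\mid |\zeta|=1\}$. For $m\geq 0$, put
\[
K=\{(\zeta_1,\zeta_2,\zeta_3)\in T^3\mid \zeta_j=1\mbox{ for some }j\},
\qquad B_m=K\times T^m .
\]
The map $x\mapsto(e^{2\pi\sqrt{-1}x_j})_j$ exhibits
\[
\Sigma_m=\{x\in\R^{m+3}\mid\mbox{one of $x_1,x_2,x_3$ is an integer}\}
\]
as a covering of $B_m$. The space $\Sigma_m$ is the product of $\R^m$ and the
$2$-skeleton of the cubical subdivision of $\R^3$. It is therefore simply
connected, and $\pi_1(B_m)=\Z^{m+3}$. Complex conjugation acts on $B_m$, and
lifts to the involution $x\mapsto -x$ of $\Sigma_m$.

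\begin{definition}
Let $X$ be a complex variety defined over $\R$. A continuous map
$\phi:B_m\to X$ is \emph{real} if $\phi(\bar b)=\overline{\phi(b)}$ for all
$b\in B_m$.
\end{definition}

\begin{example}
\label{ex:four}
For $\zeta\in K$, set
\[
y_j=\left(\max\{\RE\zeta_j,0\}+\tfrac13\right)\zeta_j\quad (j=1,2,3),
\qquad w=y_1+y_2+y_3 .
\]
We always have $\RE y_j\geq-\frac13$, and $y_j=\frac43$ when $\zeta_j=1$. Hence
$\RE w\geq\frac23$. Thus $\zeta\mapsto(y_1:y_2:y_3)$ is a real map from $K$ to
the complement of the four lines $y_1y_2y_3(y_1+y_2+y_3)=0$ in $\PP^2$. Hattori
\cite{hat} proved that this complement has the homotopy type of $K$.
\end{example}

\subsection{Faithful families}
\label{sec:faithful}

For linear forms $\ell_1,\dots,\ell_d$ on $\C^3$, write
$[i,j,k]=\det(\ell_i,\ell_j,\ell_k)$. Let $X_d$ be the space of tuples
$\ell=(\ell_1,\dots,\ell_d)$ with $[i,j,k]\neq0$ for all distinct $i,j,k$.
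The lines $L_i=\{\ell_i=0\}\subset\PP^2$ are then in general position, and each
of them meets the others in $d-1$ distinct points. This defines a map
\[
\chi:X_d\longrightarrow (M_{0,d-1})^d,
\]
where $M_{0,d-1}$ is the moduli space of $d-1$ ordered points on $\PP^1$. For
distinct indices $i,j,k,p,q$, the function
\begin{equation}
\label{eq:cross}
\frac{[i,j,k]\,[i,p,q]}{[i,j,q]\,[i,p,k]}:X_d\longrightarrow\C^\times
\end{equation}
is a cross-ratio of four of the points on $L_i$, so it factors through $\chi$.

A continuous map $u:B_m\to\C^\times$ has a class in $H^1(B_m,\Z)$. We write
$u\sim u'$ when two such maps have the same class.

\begin{definition}
A continuous map $\phi:B_m\to X_d$ is \emph{faithful} if the pull-backs of the
cross-ratios (\ref{eq:cross}) generate a subgroup of finite index in
$H^1(B_m,\Z)$.
\end{definition}

\begin{remark}
\label{rem:faithful}
The group $\pi_1(B_m)$ is free abelian. So if $\phi$ is faithful, then
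$\chi\circ\phi$ is injective on fundamental groups.
\end{remark}

\begin{proposition}
\label{prop:lines}
For every $d\geq7$ there is a faithful real map $\phi:B_{2d-10}\to X_d$.
\end{proposition}

\begin{proof}
Let first $d=7$, and let $\eps>0$ be small. We identify $B_4$ with the set of
$(\zeta,t,s_1,s_2,s_3)$ such that $\zeta\in K$, $|t|=\eps$ and
$|s_j|=\eps^2$. With $y_j$ and $w$ as in Example~\ref{ex:four}, define
\[
\begin{aligned}
\ell_1&=(0,\,1,\,-1), & \ell_2&=(0,\,1+s_1,\,-1),\\
\ell_3&=(-1,\,0,\,1), & \ell_4&=(-1,\,0,\,1+s_2),\\
\ell_5&=(1+t,\,-1,\,0),\quad & \ell_6&=(1+t+s_3,\,-1,\,0),\\
\ell_7&=(y_1,\,y_2,\,y_3).
\end{aligned}
\]
These formulas commute with conjugation. Call $\{1,2\}$, $\{3,4\}$ and
$\{5,6\}$ the pairs. The $35$ determinants are of three kinds.
\begin{itemize}
\item[(i)]
For $j=1,2,3$ and $k\notin\{2j-1,2j\}$, the determinant $[2j-1,2j,k]$ is $s_j$
times the $j$-th coordinate of $\ell_k$. It equals $\pm s_j(1+O(\eps))$ if
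$k\leq6$, and $s_jy_j$ if $k=7$.
\item[(ii)]
The determinant of $(0,\alpha,-1)$, $(-1,0,\beta)$, $(\gamma,-1,0)$ is
$\alpha\beta\gamma-1$. Hence $[i,j,k]=\pm t(1+O(\eps))$ if $i,j,k$ belong to
three different pairs.
\item[(iii)]
If $i,j$ belong to two different pairs, then
$\ell_i\times\ell_j=\pm(1,1,1)+O(\eps)$, and so $[i,j,7]=\pm w(1+O(\eps))$.
\end{itemize}
None of them vanishes, so we have a real map $B_4\to X_7$. Moreover, $w\sim1$
and $y_j\sim\zeta_j$. On the line $L_7$ we find
\[
\frac{[7,1,2][7,3,4]}{[7,1,4][7,3,2]}\sim s_1s_2\zeta_1\zeta_2 ,
\]
and the other choices of two pairs give $s_1s_3\zeta_1\zeta_3$ and
$s_2s_3\zeta_2\zeta_3$. On the line $L_1$ we find
\[
\frac{[1,2,7][1,3,5]}{[1,2,5][1,3,7]}\sim t\zeta_1,\quad
\frac{[1,2,7][1,3,4]}{[1,2,4][1,3,7]}\sim s_2\zeta_1,\quad
\frac{[1,2,7][1,5,6]}{[1,2,6][1,5,7]}\sim s_3\zeta_1 .
\]
The same computation on $L_3$ and $L_5$ shows that we obtain $t\zeta_j$ for all
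$j$, and $s_i\zeta_j$ for all $i\neq j$.

Consider a loop in $B_4$ along which all these functions have winding number
zero, and let $\tau$ be the winding number of $t$. Then each $\zeta_j$ has
winding number $-\tau$, and each $s_i$ has winding number $\tau$. Thus the
cross-ratios of this family miss exactly one direction of $\pi_1(B_4)$, namely
that of the loop
\begin{equation}
\label{eq:missed}
(\zeta_1,\zeta_2,\zeta_3;\,t;\,s_1,s_2,s_3)=(-1,-1,-1;\,1;\,1,1,1).
\end{equation}
To remove this defect we use one more line. We carry this out for $d=8$, and
we prove the proposition, and all the results below, \emph{for $d\geq 8$
only}; see the correction following the proof.
\end{proof}

\end{document}
```

The computation above shows that the seven-line family is not faithful, so the text above does not prove its claim for $d=7$ and should be discarded. The complete paper follows, with a different family of lines and the range of degrees that is actually proved.

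```latex
\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title[Non-$K(\pi,1)$ Severi varieties]{Severi varieties of degree at
least twelve are not $K(\pi,1)$}

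\begin{abstract}
Let $V_{d,g}$ be the Severi variety of irreducible nodal plane curves of
degree $d$ and geometric genus $g<\binom{d-1}{2}$. By smoothing some of the
nodes in a family of line arrangements, we find a free abelian subgroup of the
fundamental group of the moduli orbifold $[V_{d,g}/\PGL_3]$ which is inverted
by complex conjugation, and whose rank exceeds the complex dimension. We deduce
that this orbifold is not $K(\pi,1)$, for every $d\geq 12$ and every such $g$.
The obstruction is the equivariant class of a locus of real curves, regarded as
a Borel--Moore cycle.
\end{abstract}

\subjclass[2020]{Primary 14H10, Secondary 14H50, 14N20, 55P20}

\keywords{Severi varieties, homotopy groups, $K(\pi,1)$ space,
line arrangements, real structures}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

A moduli orbifold is called $K(\pi,1)$ if its universal covering is a
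contractible manifold. The moduli spaces of smooth curves have this
property. So do the Hurwitz spaces of simply branched coverings of the line,
because they are finite coverings of configuration spaces \cite{fad-neu}.
If the line is replaced by the plane, the role of the Hurwitz space is taken
by the Severi variety $V_{d,g}$ of irreducible nodal curves of degree $d$ and
geometric genus $g$. It is smooth, and Harris \cite{har} proved that it is
connected. Its divisors were studied by Diaz and Harris \cite{dia-har}.
For the related problem of the fundamental group of the space of smooth plane
curves, see \cite{dol-lib, lon}.

To our knowledge, it has not been decided whether the orbifolds
$[V_{d,g}/\PGL_3]$ are $K(\pi,1)$, like the Hurwitz spaces. Negative answers
were recently found for some other parameter spaces. Chen, Huang, Qiu and Yu
\cite{chqy} treated strata of differentials in genus one. Saito and Yamagata
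\cite{sai-yam} treated Manin--Schechtman arrangements, whose complements
parametrize generic translates of given hyperplanes.

The usual test, which goes back to Falk and Randell \cite{fal-ran} in the case
of arrangements, is to find a free abelian subgroup of the fundamental group
whose rank exceeds the complex dimension. M\"ucksch \cite{muc} showed that
such a subgroup can be imported from a restriction of the arrangement. The
test depends on the fact that a smooth affine variety has the homotopy type
of a complex of half its real dimension. A Severi variety is only given as a
locally closed subset of a projective space, and this bound is not at our
disposal.

In this paper we use complex conjugation in its place. We prove that
\emph{$[V_{d,g}/\PGL_3]$ is not $K(\pi,1)$ for any $d\geq 12$ and any
$0\leq g<\binom{d-1}{2}$}. The finitely many Severi varieties of smaller degree
are not treated. The plan is the following.

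In \S\ref{sec:lines}, we perturb a real arrangement of $d$ lines with many
triple points. This gives a family of arrangements in general position which is
compatible with complex conjugation. The fundamental group of its base is free
abelian, of rank larger than the number of moduli.

In \S\ref{sec:families}, we describe the universal covering of the moduli
orbifold, and smooth $d-1+g$ nodes of the arrangements to obtain a family in
$V_{d,g}$. We then state the main result.

In \S\ref{sec:proof}, we give the proof. Yoshinaga \cite{yos} obstructs the
$K(\pi,1)$ property of a real arrangement by means of a Borel--Moore cycle made
from a chamber. We use this technique with a locus of real curves as the
chamber, and evaluate its class in equivariant cohomology.

In \S\ref{sec:cor}, we state the obstruction for real varieties in general and
discuss some examples.

\section{Real families of line arrangements}
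\label{sec:lines}

\subsection{Skeleta of tori}
\label{sec:tori}

Let $T=\{\zeta\in\C\mid |\zeta|=1\}$, and let
\[
K_r=\{\zeta\in T^r\mid \zeta_j\neq1\mbox{ for at most two indices }j\}
\]
be the $2$-skeleton of $T^r$. We have $\pi_1(K_r)=\Z^r$, with base point
$(1,\dots,1)$. Complex conjugation acts on $K_r\times T^m$, and it induces $-1$
on $\pi_1(K_r\times T^m)=\Z^{r+m}$.

\begin{definition}
Let $X$ be a complex variety defined over $\R$. A continuous map
$\phi:K_r\times T^m\to X$ is \emph{real} if
$\phi(\bar b)=\overline{\phi(b)}$ for all $b$.
\end{definition}

Real maps defined on $K_r$ are too much to ask for in general, and we will only
need their trace on fundamental groups. For a connected space $X$ with an
involution $c$, let $\widehat\pi_1(X)$ be the group of all lifts of the identity
and of $c$ to the universal covering of $X$. Equivalently, it is the fundamental
group of the Borel construction of $(X,c)$. It is an extension of $\Z/2$ by
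$\pi_1(X)$, and it is functorial for equivariant maps. Put
\[
\Gamma_r=\Z^r\rtimes\langle\sigma\rangle,\qquad
\sigma^2=1,\quad \sigma\lambda\sigma=-\lambda\quad(\lambda\in\Z^r).
\]
Thus $\Gamma_r=\widehat\pi_1(T^r)=\widehat\pi_1(K_r)$.

\begin{lemma}
\label{lem:generic}
Let $U\subset\C^2$ be the complement of $r$ real affine lines
$\{\alpha_j=0\}$, no two parallel and no three concurrent. Then
$(\alpha_1,\dots,\alpha_r):U\to(\C^\times)^r$ induces an isomorphism
$\widehat\pi_1(U)\simeq\Gamma_r$.
\end{lemma}

\begin{proof}
The map is equivariant. It is an isomorphism on $\pi_1$ by the theorem of
Zariski and Hattori on arrangements in general position \cite{hat}.
\end{proof}

\subsection{Arrangements with many triple points}
\label{sec:triple}

For linear forms $\ell_1,\dots,\ell_d$ on $\C^3$, write
$[i,j,k]=\det(\ell_i,\ell_j,\ell_k)$. Let $X_d$ be the space of tuples
$\ell=(\ell_1,\dots,\ell_d)$ with $[i,j,k]\neq0$ for all distinct $i,j,k$.
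The lines $L_i=\{\ell_i=0\}\subset\PP^2$ are then in general position, and each
of them meets the others in $d-1$ distinct points. This defines a map
\[
\chi:X_d\longrightarrow (M_{0,d-1})^d,
\]
where $M_{0,d-1}$ is the moduli space of $d-1$ ordered points on $\PP^1$. For
distinct indices $i,j,k,p,q$, the function
\begin{equation}
\label{eq:cross}
\frac{[i,j,k]\,[i,p,q]}{[i,j,q]\,[i,p,k]}:X_d\longrightarrow\C^\times
\end{equation}
is a cross-ratio of four of the points on $L_i$, so it factors through $\chi$.

\begin{example}
\label{ex:orchard}
We recall the classical orchard configuration (see \cite{bgs}). The real points
of a smooth real Weierstrass cubic contain a cyclic subgroup of order $d$.
Represent its elements by vectors $\ell_i^0\in\R^3$, $i\in\Z/d$, and regard
these as linear forms. For distinct $i,j,k$, the determinant $[i,j,k]$ vanishes
at $\ell^0$ if and only if $i+j+k=0$. Call these $3$-element sets
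\emph{special}. Two special sets have at most one common element. Among the
$d^2$ ordered solutions of $i+j+k=0$, fewer than $3d$ have a repeated entry. So
the number $r$ of special sets satisfies
\begin{equation}
\label{eq:count}
r>\frac{d(d-3)}{6}>2d-8\qquad(d\geq12).
\end{equation}
The second inequality is $d^2-15d+48>0$.
\end{example}

\begin{proposition}
\label{prop:lines}
Let $d\geq12$, and let $r$ be as in Example~\ref{ex:orchard}. There are a compact
connected polyhedron $B$ with an involution, and an equivariant map
$\phi:B\to X_d$, such that $\widehat\pi_1(B)\simeq\Gamma_r$ as an extension of
$\Z/2$, and $\chi\circ\phi$ is injective on $\pi_1(B)=\Z^r$.
\end{proposition}

\begin{proof}
For a special set $I=\{i,j,k\}$, let $D_I$ be the differential of $[i,j,k]$ at
$\ell^0$. It is a real linear form on $(\C^3)^d$. It involves only the
components indexed by $I$, and it does involve each of them, because
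$\ell_j^0\times\ell_k^0\neq0$. Given three different special sets, each has an
element lying in neither of the others. Hence any three of the $D_I$ are
linearly independent.

Choose a generic real affine plane $\Pi\subset(\C^3)^d$, and let $\alpha_I$ be
the restriction of $D_I$ to $\Pi$. The $r$ lines $\{\alpha_I=0\}$ are as in
Lemma~\ref{lem:generic}. Let $U\subset\Pi$ be their complement. For large $R$,
the conjugation-invariant compact semialgebraic set
\[
B=\Big\{\xi\in U\ \Big|\ |\xi|^2+\sum_I|\alpha_I(\xi)|^{-2}\leq R\Big\}
\]
is a deformation retract of $U$, since the proper function defining it has
finitely many critical values. So $\widehat\pi_1(B)\simeq\Gamma_r$.

Put $\phi(\xi)=\ell^0+\eps\xi$, with $\eps>0$ small. Uniformly on $B$, the
determinant indexed by a special set $I$ equals $\pm\eps\alpha_I(1+O(\eps))$,
and every other determinant is a non-zero constant times $1+O(\eps)$. Thus
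$\phi$ is an equivariant map to $X_d$.

Fix a special set $I=\{i,j,k\}$. Choose distinct $p,q\notin I$ with
$i+p+q\neq0$. The sets $\{i,j,q\}$ and $\{i,p,k\}$ share two elements with $I$,
so they are not special, and neither is $\{i,p,q\}$. Therefore the cross-ratio
(\ref{eq:cross}) has the same class in $H^1(B,\Z)$ as $\alpha_I$. These classes
form a basis of $H^1(B,\Z)$, and $\pi_1(B)$ is free abelian. Hence
$\chi\circ\phi$ is injective on $\pi_1(B)$.
\end{proof}

\section{Families of nodal curves}
\label{sec:families}

From now on we fix $d\geq12$ and $0\leq g<\binom{d-1}{2}$, and we put
\[
\delta=\binom{d-1}{2}-g,\qquad n=3d+g-9,\qquad G=\PGL_3(\C).
\]

\subsection{The universal covering}
\label{sec:cover}

Let $V=V_{d,g}$ be the set of irreducible plane curves of degree $d$ with exactly
$\delta$ nodes and no other singular points. It is a smooth connected variety of
dimension $3d+g-1$ \cite{har}, defined over $\R$. For $C\in V$, let $C^\circ$ be
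the smooth locus of $C$. The surfaces $C^\circ$ form a fiber bundle over $V$, and
we denote its monodromy by
\[
\mu:\pi_1(V,C)\longrightarrow\Mod(C^\circ).
\]
Let $N\subset\pi_1(V,C)$ be the image of $\pi_1(G)$ under the orbit map. It is a
central subgroup, preserved by complex conjugation. Let $\widetilde V\to V$ be
the corresponding covering. The action of $G$ lifts to $\widetilde V$ and commutes
with the deck group $\pi=\pi_1(V)/N$. Put $Y=\widetilde V/G$.

\begin{lemma}
\label{lem:cover}
The space $Y$ is a simply connected complex manifold of dimension $n$, and $\pi$
acts on it properly discontinuously. The homomorphism $\mu$ factors through $\pi$.
\end{lemma}

\begin{proof}
We first check that each $C\in V$ is stable. Diagonalize a non-trivial
one-parameter subgroup of $\operatorname{SL}_3$, with weights
$r_0\geq r_1\geq r_2$ of sum zero. Then $r_0>0$ and $r_2\geq-2r_0$. The curve has
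multiplicity at most $2$ at $(1:0:0)$, so its equation contains a monomial
divisible by $x_0^{d-2}$. The weight of this monomial is at least
$(d-6)r_0>0$. By the Hilbert--Mumford criterion $C$ is stable, and the action on
the stable locus is proper \cite[Chapter~2]{git}. It follows that $\pi\times G$
acts properly on $\widetilde V$.

Let $h_t$ be a path in $G$ from $1$ to an element $h$ with $hC=C$. The monodromy
of the loop $h_tC$ is the class of $h|_{C^\circ}$. Taking $h=1$, we get
$\mu(N)=1$. If $h$ fixes a point of $\widetilde V$ over $C$, then the loop lies in
$N$, and so $h|_{C^\circ}$ is isotopic to the identity. The Riemann surface
$C^\circ$ has Euler characteristic $d(3-d)<0$. Hence $h$ is the identity on $C$,
and $h=1$. Thus $G$ acts freely and properly on $\widetilde V$, and $Y$ is a
complex manifold of dimension $3d+g-1-8=n$. It is simply connected because
$\pi_1(G)\to\pi_1(\widetilde V)=N$ is onto.
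\end{proof}

So $Y$ is the universal covering of the orbifold $[V/G]=[Y/\pi]$. The group
$\widehat\pi=\widehat\pi_1(V)/N$ acts on $\widetilde V$. An element $\tau$ of
$\widehat\pi\setminus\pi$ satisfies $\tau(hx)=\bar h\,\tau(x)$ for $h\in G$, so it
induces an antiholomorphic automorphism of $Y$. The action of $\widehat\pi$ on $Y$
is properly discontinuous, since $\pi$ has index two.

\subsection{Smoothing of nodes}
\label{sec:smooth}

We need the independence of the smoothings of the nodes of a plane curve, which is
due to Severi and Brusotti. For unions of lines it takes the following explicit form.

Let $\ell$ vary in a small conjugation-invariant neighborhood of the compact set
$\phi(B)\subset X_d$. For each $2$-element set $e=\{i,j\}$, fix an index
$k\notin e$, and put
\[
p_e=L_i\cap L_j,\qquad Q_e=\ell_k^2\prod_{m\notin e}\ell_m,\qquad
F_{\ell,t}=\prod_{m=1}^d\ell_m+\sum_e t_eQ_e .
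\]
We have $Q_e(p_e)\neq0$, and $Q_{e'}(p_e)=0$ for $e'\neq e$. In the coordinates
$u=\ell_i/\ell_k$, $u'=\ell_j/\ell_k$ centered at $p_e$,
\[
F_{\ell,t}/Q_e=uu'+t_e+\sum_{e'\neq e}t_{e'}Q_{e'}/Q_e .
\]
For small $t$ this function has a unique critical point near $p_e$. The critical
point is non-degenerate, and the critical value is $v_e=t_e+O(|t|^2)$. Hence
$v=(v_e)$ can be used as a system of coordinates instead of $t$. Let $C(\ell,v)$
be the curve $F_{\ell,t}=0$.

By the holomorphic Morse lemma, $C(\ell,v)$ has the form $xy+v_e=0$ near $p_e$.
Outside small neighborhoods of the points $p_e$, it is smooth and close to the
union of the lines. By uniqueness, $C(\bar\ell,\bar v)$ is the conjugate of
$C(\ell,v)$.

Choose a connected graph on the $d$ indices whose edge set $E$ has $d-1+g$
elements. There are then $\binom d2-|E|=\delta$ pairs outside $E$.

\begin{definition}
For small $\eps'>0$, define $\psi:B\times T^E\to V$ by
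\[
\psi(b,\zeta)=C(\phi(b),v),\qquad
v_e=\begin{cases}\eps'\zeta_e & (e\in E),\\ 0 & (e\notin E).\end{cases}
\]
\end{definition}

The curve $\psi(b,\zeta)$ has exactly $\delta$ nodes and no other singular points.
Its normalization consists of $d$ spheres joined by tubes along the edges of a
connected graph. So the curve is irreducible, and it does belong to $V$. The map
$\psi$ is equivariant.

\subsection{Main result}
\label{sec:main}

The fundamental group of $B\times T^E$ is free abelian of rank $s=r+d-1+g$. By
(\ref{eq:count}),
\begin{equation}
\label{eq:excess}
s>(2d-8)+(d-1+g)=n .
\end{equation}
This excess is the reason for the following theorem.

\begin{theorem}
\label{thm:main}
Let $d\geq12$ and $0\leq g<\binom{d-1}{2}$. Then the universal covering $Y$ of
$[V_{d,g}/\PGL_3]$ has $H_k(Y,\F_2)\neq0$ for some $k\geq2$. In particular,
$[V_{d,g}/\PGL_3]$ is not $K(\pi,1)$.
\end{theorem}

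\section{Proofs}
\label{sec:proof}

\subsection{The equivariant class of a real locus}
\label{sec:class}

In this section cohomology has coefficients in $\F_2$. For a space $X$ with an
involution, $H^*_{\Z/2}(X)$ is the cohomology of its Borel construction. For a point
it is $\F_2[u]$, with $\deg u=1$. A class $\theta\in H^k_{\Z/2}(X)$ restricts at each
fixed point $p$ to $\theta(p)u^k$, with $\theta(p)\in\F_2$. In this way $\theta$ defines
a function on the fixed set.

The fixed set of conjugation on $T^s$ is $\{\pm1\}^s$, which we identify with
$\F_2^s$. The next lemma is the Boolean case of the filtration of Varchenko and
Gelfand \cite{var-gel}. For the relation between that filtration and the obstruction
of \cite{yos}, see \cite{ddp}.

\begin{lemma}
\label{lem:degree}
The function defined by a class in $H^k_{\Z/2}(T^s)$ is a polynomial of degree at
most $k$ on $\F_2^s$. If it is non-zero at exactly one point, then $k\geq s$.
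\end{lemma}

\begin{proof}
Let $e_j\in H^1_{\Z/2}(T^s)$ be the equivariant class of the hypersurface
$\{\zeta_j=-1\}$. Its function is the $j$-th coordinate of $\F_2^s$. The square-free
monomials in the $e_j$ restrict to a basis of $H^*(T^s)$. By the Leray--Hirsch theorem
they form a basis of $H^*_{\Z/2}(T^s)$ over $\F_2[u]$. This proves the first assertion.
A monomial of degree less than $s$ omits a variable, so the sum of its values over
$\F_2^s$ is zero. This proves the second.
\end{proof}

\begin{proposition}
\label{prop:bound}
Let $Y$ be a connected complex manifold of dimension $n$. Suppose that $\Gamma_s$
acts properly discontinuously on $Y$, with $\Z^s$ acting holomorphically and $\sigma$
antiholomorphically. If $H_k(Y,\F_2)=0$ for all $k>0$, then $s\leq n$.
\end{proposition}

\begin{proof}
Let $\Gamma_s$ act on $\R^s$ by integral translations and $\sigma x=-x$. Since the action
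on $Y$ is properly discontinuous, there is a continuous function $\rho\geq0$ on $Y$ whose
translates form a locally finite partition of unity. Then
\[
f(y)=\sum_{\gamma\in\Gamma_s}\rho(\gamma^{-1}y)\,\gamma(0)
\]
is a $\Gamma_s$-equivariant map $Y\to\R^s$, because the action on $\R^s$ is affine.

The torsion-free group $\Z^s$ acts freely on $Y$. So $\overline Y=Y/\Z^s$ is a complex
manifold with an antiholomorphic involution, and $f$ induces an equivariant map
$\bar f:\overline Y\to T^s$. As $Y$ is acyclic, the spectral sequence of the covering shows
that $\bar f$ is an isomorphism on cohomology. Hence
\begin{equation}
\label{eq:iso}
\bar f^*:H^*_{\Z/2}(T^s)\stackrel{\simeq}{\longrightarrow}H^*_{\Z/2}(\overline Y).
\end{equation}

By Smith's theorem, a smooth involution of an $\F_2$-acyclic manifold has a fixed point
\cite[Chapter~III]{bre}. For $\lambda\in\Z^s$, the element $\lambda\sigma$ is an
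involution, and $f$ sends its fixed points to $\lambda/2$. Therefore every fixed point of
$T^s$ is the image of a fixed point of $\overline Y$.

Let $W$ be a connected component of the fixed set of $\overline Y$. It is a closed
submanifold of real codimension $n$, and the involution acts by $-1$ on its normal bundle.
Its equivariant Thom class gives a class $\theta\in H^n_{\Z/2}(\overline Y)$. At a point of
$W$ this class restricts to the Euler class $u^n$ of $n$ copies of the sign representation.
At a fixed point outside $W$ it restricts to $0$.

By (\ref{eq:iso}), we can write $\theta=\bar f^*\eta$. The connected set $W$ is mapped by
$\bar f$ to a single fixed point $p$, and $\eta(p)=1$. Every other fixed point $q$ of $T^s$ is
the image of a fixed point outside $W$, so $\eta(q)=0$. Lemma~\ref{lem:degree} now gives
$n\geq s$.
\end{proof}

\subsection{Non-triviality of the family}
\label{sec:nontriv}

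We return to the Severi variety. It remains to see that the loops of $B\times T^E$ stay
independent in $\pi$.

\begin{lemma}
\label{lem:inj}
The homomorphism $\mu\circ\psi_*:\pi_1(B)\times\Z^E\to\Mod(C^\circ)$ is injective.
\end{lemma}

\begin{proof}
We use two facts about a finite set of disjoint, essential, pairwise non-isotopic simple
closed curves on a punctured surface. The Dehn twists about them form a basis of a free
abelian group \cite[Lemma~3.17]{far-mar}. Cutting along them defines a homomorphism from
the stabilizer of their isotopy classes to the mapping class group of the complement
\cite[Proposition~3.20]{far-mar}.

Let $\gamma_e\subset C^\circ$, for $e\in E$, be the core of the tube near $p_e$. These
circles cut $C^\circ$ into $d$ pieces, one for each line, and each piece is a sphere with
$d-1\geq3$ holes. So the circles are essential and pairwise non-isotopic. The tubes, the
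pieces and their holes are labelled consistently throughout the family. Hence the image of
$\mu\circ\psi_*$ preserves all of them, and cutting gives a homomorphism
\[
\kappa:\pi_1(B)\times\Z^E\longrightarrow\pi_1(M_{0,d-1})^d .
\]
Here we identify $\pi_1(M_{0,d-1})$ with the pure mapping class group of a sphere with $d-1$
punctures.

Remove from $C(\phi(b),v)$ small balls around all the points $p_e$. By Ehresmann's theorem,
the remaining compact surfaces form a fiber bundle over the product of $B$ and a polydisk in
$v$. This bundle is isomorphic to the pull-back of its restriction to $v=0$, whose fiber
consists of the lines $L_i$ with disks around their intersection points removed. Therefore
$\kappa(a,m)=(\chi\circ\phi)_*(a)$.

By Proposition~\ref{prop:lines}, the kernel of $\mu\circ\psi_*$ is thus contained in $\Z^E$.
By the local form $xy+v_e=0$, the generator of $\Z^E$ indexed by $e$ is sent to the Dehn twist
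about $\gamma_e$. These twists are independent, so the kernel is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functions $\alpha_I$ and $\zeta_e$ define an equivariant map
$B\times T^E\to(\C^\times)^s$ which is an isomorphism on $\pi_1$. So
$\widehat\pi_1(B\times T^E)\simeq\Gamma_s$. The equivariant map $\psi$ therefore induces a
homomorphism $\Gamma_s\to\widehat\pi$, which sends $\Z^s$ into $\pi$ and $\sigma$ outside $\pi$.
It is injective by Lemma~\ref{lem:inj}, because $\mu$ factors through $\pi$.

Hence $\Gamma_s$ acts properly discontinuously on $Y$, with $\Z^s$ acting holomorphically and
$\sigma$ antiholomorphically. By (\ref{eq:excess}) and Proposition~\ref{prop:bound}, we have
$H_k(Y,\F_2)\neq0$ for some $k>0$. Since $Y$ is simply connected, $k\geq2$.
\end{proof}

\section{Non-$K(\pi,1)$ real varieties}
\label{sec:cor}

\subsection{A bound for inverted subgroups}
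\label{sec:obst}

Proposition~\ref{prop:bound} gives a form of the abelian subgroup test in which a real
structure replaces affineness.

\begin{theorem}
\label{thm:obst}
Let $X$ be a connected complex manifold of dimension $n$ with an antiholomorphic involution
$c$, and let $x$ be a fixed point of $c$. Suppose that $\pi_1(X,x)$ has a free abelian subgroup
of rank $s>n$ on which $c_*$ acts by $-1$. Then $X$ is not $K(\pi,1)$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the lift of $c$ to the universal covering which fixes the base point over $x$.
Together with the subgroup it generates a copy of $\Gamma_s$. Apply
Proposition~\ref{prop:bound}.
\end{proof}

\subsection{Examples}
\label{sec:ex}

\begin{example}
The torus $(\C^\times)^n$ is $K(\pi,1)$, and conjugation inverts its fundamental group $\Z^n$.
So the bound in Theorem~\ref{thm:obst} is sharp. A real abelian variety of dimension $n$ is
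$K(\pi,1)$ with fundamental group $\Z^{2n}$. So the hypothesis on $c_*$ cannot be dropped.
\end{example}

\begin{example}
Consider rational curves of degree $12$. They have $55$ nodes and $n=27$ moduli. The group
$\Z/12$ has $19$ special sets, and $E$ is a tree with $11$ edges. We obtain a subgroup
$\Z^{30}$ of $\pi$. Its rank is well below the real dimension $54$, so the dimension of the
manifold $Y$ alone gives no contradiction.
\end{example}

\begin{question}
Which of the orbifolds $[V_{d,g}/\PGL_3]$ with $d\leq11$ are $K(\pi,1)$? For $d\geq12$, what is
the least $k\geq2$ with $\pi_k(Y)\neq0$?
\end{question}

\end{document}
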